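\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}

\newcommand{\Base}{\operatorname{Base}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=17pt

\title[Higher homotopy of Peano continua]{On the higher homotopy and homology of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group and the first homology group of a Peano continuum are each finitely generated or of cardinality continuum. We show that this dichotomy has no analogue in higher dimensions: for every $n$, every simply connected Polish space has the $n$-type of a Peano continuum. In particular there is a simply connected Peano continuum whose second homotopy group is $\mathbb{Q}$, and another whose second homotopy group has cardinality exactly $\aleph_1$. We also determine which finite sequences of countable groups occur as the initial homology groups of a Peano continuum.
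\end{abstract}

\maketitle

\section{Introduction}

A \emph{Peano continuum} is a compact metric space which is connected and locally connected. Shelah \cite{S} proved that its fundamental group is finitely generated or of cardinality continuum, and so is never $\mathbb{Q}$. Pawlikowski \cite{P} gave a proof without forcing, Cannon and Conner \cite{CaC} improved finite generation to finite presentation (see also \cite{DV}), and Conner and Corson \cite{CC} proved the dichotomy for first homology. One would like to know what happens in higher dimensions. The space $S^1\vee S^2$ shows that the fundamental group has to be set aside, so the first question is whether the second homotopy group of a simply connected Peano continuum can be $\mathbb{Q}$.

We show that it can. In any finite range of dimensions, simply connected Peano continua are as general as simply connected \emph{Polish} (separable and completely metrizable) spaces.

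\begin{thm}\label{main}
Let $K$ be a simply connected Polish space and let $n\geq 2$. There is a simply connected Peano continuum $X$ with the same $n$-type as $K$. More precisely, there are a CW complex $W$, a weak homotopy equivalence $W\to X$, and a map $W\to K$ which induces isomorphisms on $\pi_j$ and $H_j$ for all $j\leq n$.
\end{thm}

Homology is always singular, with integer coefficients. A countable CW complex is homotopy equivalent to a countable locally finite simplicial complex, which is Polish. Applying the theorem to products of Eilenberg--Mac Lane spaces, we obtain the following.

\begin{cor}\label{homotopy}
For any countable abelian groups $A_2,\ldots,A_n$ there is a simply connected Peano continuum $X$ with $\pi_j(X)\cong A_j$ for $2\leq j\leq n$. In particular, for each $n\geq 2$ there is an $(n-1)$-connected Peano continuum with $\pi_n(X)\cong H_n(X)\cong\mathbb{Q}$.
\end{cor}

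It also follows that the theorem of Conner and Corson is the only restriction on finitely many countable homology groups.

\begin{cor}
Countable abelian groups $A_1,\ldots,A_n$ occur as the groups $H_1(X),\ldots,H_n(X)$ of a Peano continuum $X$ if and only if $A_1$ is finitely generated.
\end{cor}

Necessity is \cite[Theorem 1.1]{CC}. For sufficiency, apply Theorem \ref{main} to a wedge of Moore spaces for $A_2,\ldots,A_n$, and join the result by an arc to a finite Moore complex for $A_1$.

\begin{exa}
Even the weaker dichotomy ``countable or of cardinality continuum'' fails for $\pi_2$, unless the continuum hypothesis holds. Declare two linear orders on $\N$ equivalent if they are isomorphic or are both ill-founded. This is an analytic equivalence relation with $\aleph_1$ classes. By a theorem of Becker (\cite[Theorem 4.1]{B}, with details in \cite{W}), every analytic equivalence relation is Borel bireducible with the path component relation of a compact subset of $\mathbb{R}^3$. So there is a compact metric space with exactly $\aleph_1$ path components. Its unreduced double suspension is simply connected and has $H_2$ free abelian of rank $\aleph_1$. By Theorem \ref{main}, some simply connected Peano continuum has $\pi_2$ free abelian of rank $\aleph_1$.
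\end{exa}

The closest earlier results lie on either side of ours. Without local connectedness, Felt \cite{F} realized arbitrary countable homotopy groups by path connected compact metric spaces, and Virk \cite{V} realized every countable fundamental group in $\mathbb{R}^4$. With stronger local hypotheses, Ghane and Hamed \cite{GH} extended Shelah's dichotomy to $\pi_n$ of $(n-1)$-connected, locally $(n-1)$-connected compact metric spaces. Corollary \ref{homotopy} shows that local connectedness cannot take the place of their local hypothesis. For recent work on $H_1$ see \cite{CHKP}.

Here is the plan of the proof. A compact metric space can be made locally connected by adding a null sequence of arcs, but this creates uncountably many new loops. Attaching a cell to each of them destroys local connectedness again. In Section 2 we build a Peano continuum which contains a copy of itself with the required cells already attached. The main difficulty is to decide which cells to attach without killing the classes we want to keep. No induction is available, since each cell may be attached along infinitely many deeper ones. We solve this in Sections 3 and 4, by defining a map on singular simplices which follows a center of mass down through the nested copies. A mapping torus finishes the proof in Section 5.

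Several ingredients are borrowed. The use of sine curves to encode an analytic set in a compact space follows Becker \cite{B}. Attaching all suitable cells at once is Quillen's small object argument, and the mapping torus is a version of Mather's trick \cite{M}. Evaluating at a median in a tree is the familiar way to extend a cocycle to a free product. The snake cones of Eda, Karimov and Repov\v{s} \cite{EKR} are earlier Peano continua whose simple connectivity comes from an infinite repetition.

\section{A construction}

Throughout Sections 2--4 we fix an integer $d\geq 2$, a simply connected Polish space $L$, a point $*\in L$, and a homeomorphism $\tau$ of $L$ which fixes $*$. We write $\N=\{1,2,\ldots\}$ and $Q=[0,1]^{\N}$. Maps are continuous and polyhedra are compact.

Our first task is to obtain a single scale at which all cells of dimension at most $d$ can be seen in arbitrarily fine detail. Let $B=[0,10]^d$ with the maximum metric. Let $\Omega\subseteq B\times[0,2]$ be the union of $B\times\{0\}$ and all simplices which have their vertices in $(B\cap\Z^d)\times\{0,2\}$ and project injectively to $B$.

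\begin{lem}\label{box}
There is $\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $B'\subseteq B$ is closed and has diameter less than $\delta$, then $\Omega\cap(B'\times[0,2])$ is a finite disjoint union of closed sets, on each of which the last coordinate varies by less than $1$.
\item Let $Z$ be a finite polyhedral complex of dimension at most $d$, let $g:Z\to B$ be a map, and let $\epsilon>0$. There is a map $g':Z\to B$ with $|g'-g|\leq 2$ such that every connected set whose $g'$-image has diameter less than $\delta$ has diameter less than $\epsilon$. For some iterated barycentric subdivision of $Z$, the map $g'$ sends vertices into $\Z^d$ and is affine and injective on each simplex.
\end{enumerate}
\end{lem}

\begin{proof}
Under a finite-to-one map of compact metric spaces, connected sets with sufficiently small image have arbitrarily small diameter. Otherwise a Hausdorff limit would give a nondegenerate continuum in a fiber. Apply this to the projection $\Omega\to B$. We get (1) for small $\delta$, since each component of a compact metric space has arbitrarily close clopen neighborhoods.

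Apply it also to the natural map $R\to B$, where $R$ is the abstract simplicial complex whose simplices are the affinely independent subsets of $B\cap\Z^d$. Thus we may assume that each connected subset of $R$ with image of diameter less than $\delta$ lies in the open star of a vertex.

For (2), subdivide $Z$ barycentrically, at least once, until open stars have diameter less than $\epsilon$ and $g$ varies by less than $1$ on each simplex. The vertices are then colored by $0,\ldots,d$, with adjacent vertices colored differently. Let $e_0=0$ and let $e_1,\ldots,e_d$ be the standard basis. Send each vertex $a$ of color $j$ to a point of $B\cap\Z^d$ which is congruent to $e_j$ modulo $2$ and within $1$ of $g(a)$, and extend affinely. The vertices of a simplex go to points which are affinely independent modulo $2$, hence affinely independent. So $g'$ factors through a simplicial map $Z\to R$ which is injective on simplices. The preimage of an open star of $R$ is a disjoint union of open stars of $Z$, and (2) follows.
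\end{proof}

Fix such a $\delta$ and an integer $\ell>40/\delta$. Let $\zeta:B\to B$ act in each coordinate by the zigzag map which sends each of $\ell$ equal subintervals of $[0,10]$ linearly onto $[0,10]$. Then
\begin{equation}\label{zigzag}
\parbox{0.82\textwidth}{the $\zeta$-preimage of a set of diameter at most $5$ is contained in a finite disjoint union of closed sets of diameter less than $\delta/4$.}
\end{equation}

Next we describe the ambient space. Let
\[
E_0=B\times[0,2]\times Q\times Q,
\]
with a compatible geodesic metric. Denote the first, second and fourth coordinates by $h$, $r$ and $\theta$. For each $k\in\N$ cover $E_0$ by finitely many open balls of radius $2^{-k}$, which we say have level $k$. Let $\Gamma$ be the locally finite graph whose vertices are these balls, two of them being adjacent if they intersect and their levels differ by at most $1$. Map $\Gamma$ to $E_0$ by sending vertices to centers and edges to geodesics. Let $E$ be the union of the graph of this map and $E_0\times\{\infty\}$, inside the product of $E_0$ with the one-point compactification $\Gamma\cup\{\infty\}$.

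Thus $E=E_0\sqcup\Gamma$ is compact and metrizable, $\Gamma$ is open in $E$, and the edges of $\Gamma$ form a null sequence. We extend $h$ to $E$ through the projection to $E_0$. We also fix an embedding of $E$ in $Q$ and from now on regard $E$ as a subset of $Q$. This allows the coordinate $\theta$ of a point of $E_0$ to be itself a point of $E$.

For a closed set $Y\subseteq E_0$, let $Y^+$ be the union of $Y$ with the full subgraph of $\Gamma$ on the balls which meet $Y$.

\begin{lem}\label{plus}
If $Y\subseteq E_0$ is a continuum then $Y^+$ is a Peano continuum.
\end{lem}

\begin{proof}
The subgraph accumulates in $E_0$ only on $Y$, so $Y^+$ is compact. Suppose that a ball of level $k$ contains $y\in Y$. Choosing a ball containing $y$ at each higher level gives a path in $Y^+$ from that vertex to $y$, and the diameters of these paths tend to $0$ uniformly as $k\to\infty$. This shows that $Y^+$ is connected. Points of $Y$ near $y$ share a ball of high level with $y$, so they are joined to $y$ by short paths. Points of the subgraph near $y$ are joined by short paths to points of $Y$ near $y$. So $Y^+$ is locally path connected.
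\end{proof}

For a simplicial complex $D$, let $N(D)$ be the set of points which have some barycentric coordinate at least $1/2$.

\begin{defin}\label{cell}
A \emph{cell} $c$ consists of the following data.
\begin{enumerate}[(a)]
\item A finite connected simplicial complex $D$ of dimension at most $d$, with vertices in $\N$, and a nonempty subcomplex $S$ of dimension less than $d$. We write $Z=(S\times[0,1])\cup D$, where $S\times\{1\}$ is identified with $S$, and let $p:Z\to D$ collapse the cylinder.
\item A map $(h_c,r_c):Z\to\Omega$ which, for some iterated barycentric subdivision, is integral on vertices and affine on simplices. We require that $r_c=0$ on $S\times\{0\}$ and $r_c=2$ on $D$. We also require that each barycentric coordinate of $p$ vary by less than $1/(d+1)$ on every connected set whose $h_c$-image has diameter less than $\delta$.
\item A map $\sigma:D\to Q$ with $\sigma(S)\subseteq E$. We require that $h\sigma$ send each closed vertex star of $S$ to a set of diameter less than $\delta/4$, and that $|h_c-\zeta h\sigma p|\leq 2$ on $S\times[0,1]$.
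\item A map $\lambda:D\to L$, the \emph{label}, which is equal to $*$ on $N(D)$.
\end{enumerate}
\end{defin}

For $z\in Z$ let $v(z)$ be the least vertex of $D$ at which the barycentric coordinate of $p(z)$ is largest. This coordinate is at least $1/(d+1)$, so (b) gives the following.
\begin{equation}\label{star}
\parbox{0.82\textwidth}{If $A\subseteq Z$ is connected and $h_c(A)$ has diameter less than $\delta$, then $p(A)$ lies in the open star of each vertex in $v(A)$. In particular $v(A)$ spans a simplex.}
\end{equation}

There are countably many choices for (a) and (b). For each of them the pairs $(\sigma,\lambda)$ form a $G_\delta$ subset of $C(D,Q)\times C(D,L)$. So the cells form a Polish space $\mathcal{C}$, the disjoint union of these sets. Let $I=\N^{\N}$. Fix a map $i\mapsto c(i)$ from $I$ to $\mathcal{C}$ such that every analytic subset of $\mathcal{C}$ is the image of a closed subset of $I$. To get one, identify $I$ with $I\times I$ and compose the first projection with a surjective map $I\to\mathcal{C}$.

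Fix an embedding of each of the countably many polyhedra $Z$ in $Q$. For $i=(i_1,i_2,\ldots)\in I$ and $c=c(i)$, we embed $Z$ in $E_0$ by
\[
z\mapsto\bigl(h_c(z),\,r_c(z),\,a_i(z),\,\sigma p(z)\bigr).
\]
Here $a_i(z)\in Q$ lists, in a fixed order, the coordinates of $z$, the numbers $1/i_j$, and the numbers
\begin{equation}\label{sine}
\sin^2\frac{1}{|\sigma p(z)_k-q|+1/i_j}\qquad (j,k\in\N,\ q\in\mathbb{Q}\cap[0,1]).
\end{equation}
We call the image $Z_i$ and identify it with $Z$.

For closed sets $A\subseteq E$ and $J\subseteq I$, let
\[
\Base(A)=\{(x,0,a,y)\in E_0:\ y\in A,\ |x-\zeta h(y)|\leq 2\}.
\]
Let $Y_J(A)$ be the closure of the union of $\Base(A)$ and all $Z_i$ for which $i\in J$ and the cell $c(i)$ has $\sigma(S)\subseteq A$. Each such $Z_i$ is connected, and its end $S\times\{0\}$ lies in $\Base(A)$. Therefore the operation $A\mapsto Y_J(A)^+$ takes continua to continua. It also preserves inclusions. Iterate it transfinitely, starting at $E$ and intersecting at limit stages. This gives a decreasing sequence of continua, which stabilizes at some $P_J$. Writing $Y_J=Y_J(P_J)$, we have
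\[
P_J=Y_J^+ .
\]
By Lemma \ref{plus}, $P_J$ is a Peano continuum. Clearly $P_J\subseteq P_I$. The formula
\[
\varphi(y)=(\zeta h(y),0,0,y)
\]
defines a map $\varphi:P_J\to\Base(P_J)\subseteq P_J$.

\begin{defin}
A subset of $E$ is \emph{small} if its $h$-image has diameter less than $\delta$. A map into $E$ is small if its image is small.
\end{defin}

\begin{lem}\label{Y}
Let $J\subseteq I$ be closed.
\begin{enumerate}
\item On a small connected subset of $Y_J$, the coordinate $r$ varies by less than $1$.
\item On $Y_J\cap\{r<2\}$ the map $\theta$ takes values in $P_J$ and $|h-\zeta h\theta|\leq 2$. If $A$ is a small connected subset of this set, then $h\theta(A)$ has diameter less than $\delta/4$.
\item Let $A\subseteq Y_J\cap\{r>0\}$ be path connected. Either $A$ lies in a single $Z_i$, with $i\in J$ and $\sigma(S)\subseteq P_J$, or $A$ meets no $Z_i$ and $\theta$ is constant on $A$.
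\end{enumerate}
\end{lem}

\begin{proof}
Since $(h,r)$ maps $Y_J$ into $\Omega$, part (1) follows from Lemma \ref{box}. The first statement of (2) holds on the base and on the cells, and passes to limits. The second follows from \eqref{zigzag}.

For (3), note that $A$ lies in the closure of the union of the cells. There the coordinates which record the numbers $1/i_j$ take values in $\{0,1,1/2,\ldots\}$, so they are constant on $A$. Suppose none of them is zero. They then determine some $i\in I$, and each point of $A$ is a limit of points of cells of $Y_J$ whose indices converge to $i$. The conditions $i\in J$ and $\sigma(S)\subseteq P_J$ are closed, and the embeddings depend continuously on the index. So $i$ satisfies these conditions and $A\subseteq Z_i$.

If one of these coordinates is zero then $A$ meets no $Z_i$. By \eqref{sine}, for each $k$ and each rational $q\in[0,1]$ some continuous function on $A$ agrees with $\sin^2(1/|\theta_k-q|)$ wherever $\theta_k\neq q$. So $\theta_k$ cannot cross a rational value along a path in $A$, and $\theta$ is constant.
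\end{proof}

\section{Negligible loops}

We write $P=P_I$ and $Y=Y_I$. An \emph{edge} is an edge of the graph $P-Y$. In this section we show that small subsets of $P$ look like trees with pieces of $Y$ inserted. For this we need a notion of triviality for small loops which does not depend on a choice of surrounding small set, and which is preserved by limits.

By a \emph{curve} we mean a Peano continuum of dimension at most one. A loop in a curve is nulhomotopic if and only if its image under every map to a finite graph is nulhomotopic \cite{EK}. Consequently a uniform limit of nulhomotopic loops in a curve is nulhomotopic.

\begin{defin}
A \emph{slab} is a set $C=P\cap h^{-1}(B')$, where $B'$ is closed and has diameter less than $\delta$. Let $\widehat C$ be the compact set consisting of $C$ and all edges which meet $C$. Suppose that $H$ is obtained from a curve $H_0$ by attaching a null family of circles, one for each of these edges, each at a single point. A map $q:\widehat C\to H$ is \emph{separating} if it takes the open middle third of each edge homeomorphically onto the corresponding circle minus its attaching point, and takes all other points into $H_0$.
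\end{defin}

Every map $q_0$ from $C\cap Y$ to a curve $H_0$ extends to a separating map. Send each vertex to the $q_0$-image of a nearest point of $C\cap Y$, or to any point if that set is empty. Send the edges to a null family of paths, using the local connectedness of $H_0$. Then insert a new circle in the middle of each path. The resulting $H$ is a curve which retracts onto $H_0$.

\begin{lem}\label{compare}
Let $q$ be a separating map on $\widehat C$, let $u$ be a loop in $C$, and let $q'$ be a map from the image of $u$ to a curve. Suppose that $qu$ is nulhomotopic and $q'u$ is not. Then some loop in the intersection of $Y$ with the image of $u$ has the same two properties.
\end{lem}

\begin{proof}
We may assume that the target of $q'$ is a finite graph. Call a loop in the image of $u$ \emph{bad} if it has the two properties. A uniform limit of bad loops is then bad.

If $u(s)=u(t)$, we can cut $u$ into two loops by making it constant on one or the other of the arcs of $S^1$ bounded by $s$ and $t$. Cutting does not increase the image or the modulus of continuity. If $u$ is bad and one of the two loops has nulhomotopic $q$-image, then so does the other, and at least one of them is bad.

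A \emph{passage} through an edge $e$ is a maximal open arc of $S^1$ which is mapped into the open middle third of $e$ and whose endpoints have different images. There are finitely many passages through $e$. By van Kampen's theorem, the circle corresponding to $e$ generates an infinite cyclic free factor of $\pi_1(H)$. So if a bad loop has passages through $e$, the normal form in a free product gives two consecutive passages, in opposite directions, between which the $q$-image is a nulhomotopic loop. Cut at one point of each of these passages which maps to the midpoint of $e$. We obtain a bad loop with fewer passages through $e$ and no new passages through other edges.

Enumerating the edges and repeating, we obtain an equicontinuous sequence of bad loops, the $k$th of which has no passages through the first $k$ edges. A subsequence converges to a bad loop $u'$ which never traverses an entire edge. If $u'$ met $P-Y$, it would lie in the open star of a vertex. Its image would then be a tree, and it could not be bad. So $u'$ lies in $Y$.
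\end{proof}

We say that a map $q$ \emph{describes} a class of loops on a set if a loop $u$ in that set belongs to the class exactly when $qu$ is nulhomotopic.

\begin{lem}\label{negligible}
There are classes $\mathcal{N}_1\supseteq\mathcal{N}_2\supseteq\cdots$ of small loops in $P$ such that
\begin{enumerate}
\item each $\mathcal{N}_m$ is described on each slab by a separating map;
\item if $u\in\mathcal{N}_{m+1}$ lies in $Y\cap\{r<2\}$, then $\theta u\in\mathcal{N}_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{N}_0$ consist of all small loops, so that it is described by constant maps. Suppose that $\mathcal{N}_m$ is defined and is described on each slab by a map to a curve. Let $\mathcal{M}_m$ consist of the small loops $u$ in $Y$ such that either $r>0$ on $u$, or else $r<2$ on $u$ and $\theta u\in\mathcal{N}_m$.

Suppose that $0<r<2$ on a small loop $u$ in $Y$. By Lemma \ref{Y}(3) and \eqref{star}, the loop $\theta u$ is constant or is the $\sigma$-image of a loop in a vertex star of $S$. In either case it is nulhomotopic in a slab, so it belongs to $\mathcal{N}_m$. Thus a small loop $u$ in $Y\cap\{r<2\}$ belongs to $\mathcal{M}_m$ if and only if $\theta u\in\mathcal{N}_m$.

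Let $C$ be a slab. By Lemma \ref{box}(1), Lemma \ref{Y}(2) and \eqref{zigzag}, the set $C\cap Y$ is a finite disjoint union of closed sets of two kinds. On a set of the first kind $r>0$, and $\mathcal{M}_m$ is described by a constant map. On a set of the second kind $r<1$ and $\theta$ takes values in a slab, and $\mathcal{M}_m$ is described by $\theta$ followed by a map describing $\mathcal{N}_m$. Taking the wedge of the targets and extending, we get a separating map on $\widehat C$ which describes $\mathcal{M}_m$ on $C\cap Y$.

If a loop lies in two slabs, then by Lemma \ref{compare} the two separating maps agree on whether its image is nulhomotopic. So these maps describe a well-defined class $\mathcal{N}_{m+1}$, whose loops in $Y$ are those of $\mathcal{M}_m$. This gives (1) and (2). Finally $\mathcal{N}_1\subseteq\mathcal{N}_0$. If $\mathcal{N}_m\subseteq\mathcal{N}_{m-1}$ then $\mathcal{M}_m\subseteq\mathcal{M}_{m-1}$, and Lemma \ref{compare} gives $\mathcal{N}_{m+1}\subseteq\mathcal{N}_m$.
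\end{proof}

\begin{defin}
A small loop is \emph{negligible} if it belongs to every $\mathcal{N}_m$. A \emph{probe} is a small map $f:T\to P$ whose domain is a contractible polyhedron. For $s,t\in T$ we write $s\sim_f t$ if $f$ takes a path from $s$ to $t$ to a negligible loop. A \emph{wall} of $f$ is a class of $\sim_f$ which is mapped to the midpoint of an edge.
\end{defin}

By Lemma \ref{negligible}(1) the choice of path is immaterial and $\sim_f$ is an equivalence relation. A small compact set lies in the interior of a slab, so the negligible loops form a closed subset of the space of small loops. Hence the condition $s\sim_f t$ is closed in $(f,s,t)$. If $k:T_1\to T$ is a map of contractible polyhedra, then $s\sim_{fk}t$ if and only if $k(s)\sim_f k(t)$.

Let $w$ be a wall over an edge $e$. Nearby preimages of the midpoint of $e$ are equivalent. So $w$ is clopen in the set of these preimages, and there are finitely many walls over $e$. Define $\sgn$ on $e$ to be $0$ at the midpoint, $1$ on one half and $-1$ on the other. Since $H^1(T;\mathbb{R})=0$, there is a function $\kappa_w:T\to\mathbb{R}$, unique up to an additive constant, such that $\kappa_w$ is locally constant off $w$ and $\kappa_w-\sgn\circ f$ is locally constant near $w$. It counts signed crossings of $w$.

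\begin{lem}\label{sides}
The function $\kappa_w$ is constant on each class of $\sim_f$.
\end{lem}

\begin{proof}
Choose $m$ so large that no path between distinct walls over $e$ is mapped into $\mathcal{N}_m$. Let $q$ be a separating map which describes $\mathcal{N}_m$ on a slab containing $f(T)$. Let $\gamma$ be a path from $s$ to $t$, where $s\sim_f t$. We may assume that $\gamma$ meets $w$.

Extend the loop $qf\gamma$ to a map of a disk into $H$. Let $w'$ be the set of points of the disk which are joined to $\gamma^{-1}(w)$ by a path whose image is a nulhomotopic loop. By the choice of $m$, the set $w'$ meets the boundary path exactly in $\gamma^{-1}(w)$. Construct $\kappa_{w'}$ on the disk as above, using the circle of $H$ corresponding to $e$. Along the boundary path it differs from $\kappa_w\gamma$ by a constant. That path is closed, so $\kappa_w(s)=\kappa_w(t)$.
\end{proof}

We may therefore normalize $\kappa_w$ to be $0$ on $w$. It is then $\pm1$ off $w$, since every component of $T-w$ accumulates on $w$. The open sets $\{\kappa_w=1\}$ and $\{\kappa_w=-1\}$, which may be empty, are the \emph{sides} of $w$. A \emph{piece} of $f$ is a maximal nonempty subset of $f^{-1}(Y)$ which lies on one side of every wall.

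\begin{lem}\label{pieces}
Let $F$ be a piece of a probe $f:T\to P$. For each wall $w$ let $U_w$ be the side which does not contain $F$. Then $F$ is closed, and there is a unique map $f_F:T\to f(F)$ which agrees with $f$ on $F$ and is locally constant off $F$. Moreover:
\begin{enumerate}
\item each set $U_w\cup w$ lies in one class of $\sim_{f_F}$;
\item $s\sim_f t$ implies $s\sim_{f_F}t$;
\item if $k:T_1\to T$ is a map of contractible polyhedra, the pieces of $fk$ are the nonempty preimages of the pieces of $f$. The map $f_Fk$ is $(fk)_{k^{-1}(F)}$ if $k^{-1}(F)\neq\emptyset$, and is constant otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the sets $U_w$ cover $T-F$, so that $F$ is closed. By definition they cover $f^{-1}(Y)-F$. Suppose $f(t)$ lies on an edge $e$. Delete from $P$ the midpoints of the other edges which meet $e$. Let $\chi$ be $1$ on the component containing $e$, be $1/2$ at the deleted points, and be $0$ elsewhere. Up to a constant, $\chi f$ is a sum of functions $\pm\kappa_w/2$, taken over the walls over the deleted points. Since $\chi f(t)=1$ and $\chi f=0$ on $F$, we have $t\in U_w$ for one of these walls.

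Next let $w$ and $w'$ be distinct walls. By Lemma \ref{sides} each lies in a side of the other. Let $V$ be the side of $w$ not containing $w'$, and $V'$ the side of $w'$ not containing $w$. The set $V\cap V'=(V\cup w)\cap(V'\cup w')$ is a proper clopen subset of $T$, so it is empty. According to the position of $F$, we conclude that
\[
U_w\cup w\subseteq U_{w'},\quad U_{w'}\cup w'\subseteq U_w,\quad\text{or}\quad (U_w\cup w)\cap(U_{w'}\cup w')=\emptyset .
\]
Hence every compact connected subset of $T-F$ lies in some $U_w$. Also each $U_w\cup w$ lies in some $U_{w'}$, because $w$ misses $F$.

Suppose that paths $\gamma$ and $\gamma'$ start in the same set $U_{w_0}$ and first reach $F$ at time $1$. For any $a<1$, the sets $\gamma[0,a]$ and $\gamma'[0,a]$ lie in a common $U_w$. Both paths therefore meet $w$ after time $a$. Since $\sim_f$ is closed,
\begin{equation}\label{gate}
\gamma(1)\sim_f\gamma'(1).
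\end{equation}
So we can define $f_F(t)$ to be the value of $f$ at the first point of $F$ on any path from $t$ to $F$. This function is constant on each $U_w$. It is continuous at points of $F$ because $T$ is locally path connected. Uniqueness is clear.

Now let $s,t\in F$ with $s\sim_f t$, and let $\gamma$ join them. By \eqref{gate}, the restriction of $f\gamma$ to the closure of each component of $\gamma^{-1}(T-F)$ is a negligible loop. Replacing finitely many of these loops by constant ones leaves $f\gamma$ negligible, and the loops so obtained converge uniformly to $f_F\gamma$. So (2) holds for points of $F$.

Every point is $\sim_{f_F}$-equivalent to the first point of $F$ on a path starting from it. Thus (1) follows from \eqref{gate} and the case of (2) just proved. If $s\sim_f t$ and one of these points is not in $F$, then both lie in some $U_w$ by Lemma \ref{sides}. So (1) gives the rest of (2).

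Finally, the walls of $fk$ are the nonempty preimages of walls of $f$, and their sides are the preimages of the sides. A wall which misses $k(T_1)$ has $k(T_1)$ on one side. This proves (3).
\end{proof}

\section{A center of mass}

By a \emph{measure} we mean a probability measure with finite support. A measure on the domain of a probe $f$ is \emph{spread} for $f$ if every class of $\sim_f$ has mass less than $1/2$.

\begin{lem}\label{center}
A measure is spread for $f_F$ for at most one piece $F$.
\end{lem}

\begin{proof}
Two distinct pieces lie on opposite sides of some wall $w$. The union of $w$ with one of its sides has mass at least $1/2$. Apply Lemma \ref{pieces}(1) to the piece on the other side.
\end{proof}

We think of this piece as the center of mass. At the center we either read a label or descend to the next copy of $P$, as follows. Let $g:T\to Y$ be a probe and let $A\subseteq T$ be finite and nonempty. Call $(g,A)$ \emph{final} if $r(g(a))\geq1$ for some $a\in A$.

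If $(g,A)$ is final then $r>0$ on $g(T)$, by Lemma \ref{Y}(1). If $g(T)$ lies in some $Z_i$, we use the data of $c(i)$ to define, for each measure $\mu$ on $A$,
\[
\Lambda_g(\mu)=\lambda\Bigl(\sum_{a\in A}\mu(a)\,v(g(a))\Bigr)\in L.
\]
The sum is a point of $D$ by \eqref{star}. If $g(T)$ meets no $Z_i$ we put $\Lambda_g(\mu)=*$.

If $(g,A)$ is not final then $r<2$ on $g(T)$. Form $T'$ by attaching one end of a new arc to each $a\in A$, and call its free end $a'$. Define $g':T'\to P$ to be $\theta g$ on $T$. If $g(a)$ lies in some $Z_i$ and $r(g(a))>0$, let $g'$ on the arc at $a$ be the $\sigma$-image of the line segment from $p(g(a))$ to $v(g(a))$. Otherwise let $g'$ be constant on that arc. By Lemma \ref{Y}(2) and Definition \ref{cell}(c), the set $hg'(T')$ has diameter less than $3\delta/4$, so $g'$ is a probe. We write $A'$ for the set of free ends and $\mu'$ for the measure on $A'$ corresponding to $\mu$. By Lemma \ref{negligible}(2),
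\begin{equation}\label{persist}
a\sim_g b\quad\text{implies}\quad a'\sim_{g'}b'.
\end{equation}

\begin{defin}\label{rho}
Let $f:T\to P$ be a probe and $\mu$ a measure on $T$. Carry out the following procedure.
\begin{enumerate}[(i)]
\item If there is no piece $F$ such that $\mu$ is spread for $f_F$, stop with output $*$. Otherwise let $g=f_F$ for this piece.
\item If $(g,\supp\mu)$ is final, stop with output $\Lambda_g(\mu)$.
\item Otherwise replace $(f,\mu)$ by $(g',\mu')$ and return to (i).
\end{enumerate}
If the procedure stops with output $x$ after $m$ replacements, set $\rho(f,\mu)=\tau^m(x)$. If it never stops, set $\rho(f,\mu)=*$.
\end{defin}

By Lemma \ref{pieces}(2) we have $\rho(f,\mu)=*$ whenever $\mu$ is not spread for $f$.

\begin{lem}\label{natural}
Let $f:T\to P$ be a probe.
\begin{enumerate}
\item If $k:T_1\to T$ is a map of contractible polyhedra and $\mu$ is a measure on $T_1$, then $\rho(fk,\mu)=\rho(f,k_*\mu)$. The two procedures stop at the same step, or both fail to stop.
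\item If $\varphi f$ is small, then $\rho(\varphi f,\mu)=\tau\rho(f,\mu)$ for each measure $\mu$ on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{pieces}(3), step (i) either stops both procedures in (1), or produces probes $gk$ and $g$. Step (ii) then stops both with the same output, or neither. In the latter case $k$ extends, sending arcs to arcs, to a map $k'$ with $(gk)'=g'k'$ and $k'_*\mu'=(k_*\mu)'$. So the two procedures run in parallel.

The probe $\varphi f$ lies in $Y\cap\{r=0\}$, and its only piece is $T$. If $\mu$ is spread for $\varphi f$, the next probe is $\theta\varphi f=f$ with constant arcs attached, and (2) follows from (1). If not, then $\mu$ is not spread for $f$ either, by Lemma \ref{negligible}(2), and both sides are $*$.
\end{proof}

\begin{lem}\label{Borel}
For fixed $T$ and $\mu$, the function $f\mapsto\rho(f,\mu)$ is Borel on the open set of probes in $C(T,P)$.
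\end{lem}

\begin{proof}
We use standard facts from \cite{K}. For each edge there is a sequence of Borel functions of $f$ whose values are dense in the preimage of the midpoint, whenever that preimage is nonempty \cite[12.13]{K}. Every wall contains one of these values. Let $w=w(f)$ be the wall through one of them. Since $s\sim_f t$ is a closed condition, the set of $(f,t)$ with $\kappa_w(t)=0$ is Borel. We have $\kappa_w(t)=\pm1$ exactly when some path from $t$ meets $w$ only at its endpoint and has $\sgn\circ f=\pm1$ just before that. These are analytic conditions, so $\kappa_w(t)$ is Borel in $(f,t)$ by Suslin's theorem.

It follows that lying in a common piece is a Borel condition on $(f,s,t)$. Pieces are compact, so the piece through $s$ is a Borel function of $(f,s)$ with values in the space of compact subsets of $T$ \cite[28.8]{K}. Selecting a point of each compact set in a Borel way, we see that the pairs $(f,F)$ with $F$ a piece of $f$ form a Borel set. On this set $f_F$ is a Borel function, since the conditions in Lemma \ref{pieces} which characterize it are Borel.

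So the pairs $(f,F)$ for which $\mu$ is spread for $f_F$ form a Borel set. By Lemma \ref{center} it projects injectively to the space of probes. By the Lusin--Suslin theorem \cite[15.1]{K}, both the test and the probe $g$ in step (i) depend in a Borel way on $f$. Steps (ii) and (iii) are Borel because the index $i$ and the position in $Z_i$ can be read from the coordinates of a point. The successive domains and measures do not depend on $f$, and the lemma follows.
\end{proof}

We can now say which cells are to be kept. A measure is \emph{rational} if all its values are rational.

\begin{defin}
A cell is \emph{good} if $\sigma(S)\subseteq P$ and, for every simplex $\Delta$ of $S$ and every rational measure $\mu$ on the vertices of $\Delta$,
\[
\lambda\Bigl(\sum_a\mu(a)\,a\Bigr)=\tau\rho(\sigma|\Delta,\mu).
\]
\end{defin}

The good cells form a Borel subset of $\mathcal{C}$ by Lemma \ref{Borel}. For the rest of the proof we fix a closed set $J\subseteq I$ such that $c(J)$ is the set of good cells. There is no circularity here: $\rho$ was defined on $P=P_I$ without reference to $J$, and we now restrict it to probes in $P_J$.

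\begin{lem}\label{continuous}
Let $f:T\to P_J$ be a probe and let $A\subseteq T$ be finite. The function $\mu\mapsto\rho(f,\mu)$ on the rational measures on $A$ extends to a continuous function on the simplex of all measures on $A$.
\end{lem}

\begin{proof}
We build a rooted tree which records the procedure for all $\mu$ at once. The root is $(f,A)$. It has one branch for each piece $F$ such that $A$ meets at least three classes of $\sim_g$, where $g=f_F$. If $(g,A)$ is final we call the branch final and stop. Otherwise the branch leads to the node $(g',A')$, and we continue in the same way, identifying $A'$ with $A$. By Lemma \ref{Y}, all these probes lie in $P_J$ and all the cells which are used are good.

By Lemma \ref{pieces}(2) and \eqref{persist}, two points of $A$ which are equivalent at some stage remain so further down the tree. Fix three points of $A$. Applying Lemma \ref{center} to the uniform measure on them, we see that they are pairwise inequivalent on at most one branch leaving each node. So the branches on which they are pairwise inequivalent form a single chain, finite or infinite. Every branch lies in the chain of some triple. Hence there are only finitely many final branches.

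Let $g_1,\ldots,g_N$ be their probes, reached after $m_1,\ldots,m_N$ replacements. Let $O_j$ be the open set of measures on $A$ which are spread for $g_j$. A measure in $O_j$ is spread for all earlier probes on its chain, so the sets $O_j$ are disjoint by Lemma \ref{center}. Each $\Lambda_{g_j}$ is continuous. It equals $*$ outside $O_j$, because equivalent points determine the same vertex and labels equal $*$ on $N(D)$. So the function which is $\tau^{m_j}\Lambda_{g_j}$ on each $O_j$, and $*$ elsewhere, is continuous. We claim that its value at a rational measure $\mu$ is $\rho(f,\mu)$.

A pair which is not final for $A$ is not final for $\supp\mu$. Arcs attached at points of mass zero have no effect, by Lemma \ref{natural}(1). Thus the procedure for $\mu$ follows the tree until it reaches a final branch. If $\mu$ is in no $O_j$, it stops at step (i) or runs forever, and $\rho(f,\mu)=*$.

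Suppose $\mu\in O_j$, so that the procedure reaches $g=g_j$. If $(g,\supp\mu)$ is final, the claim is immediate. If not, then $0<r<2$ on the image of $g$, and we must show that $\tau\rho(g',\mu')=\Lambda_g(\mu)$. If the image of $g$ meets no $Z_i$, then $g'$ is constant by Lemma \ref{Y}(3), and both sides are $*$. Otherwise \eqref{star} shows that $g'=\sigma k$, where $k$ maps into a closed vertex star $\Sigma$ of $S$. The measure $k_*\mu'$ is the image of $\mu$ under $a\mapsto v(g(a))$, and is supported on the vertices of a simplex $\Delta\subseteq\Sigma$. Since $\sigma|\Sigma$ is a probe and the cell is good, Lemma \ref{natural}(1) gives
\[
\tau\rho(g',\mu')=\tau\rho(\sigma|\Sigma,k_*\mu')=\tau\rho(\sigma|\Delta,k_*\mu')=\Lambda_g(\mu).\qedhere
\]
\end{proof}

\section{Proving Theorem 1.1}

Given an open cover of a space, the singular simplices which lie in members of the cover form a simplicial set whose realization is weakly equivalent to the space \cite[Lemma A.3.3]{L}. Let $W_0$ be the realization of the simplicial set of small singular simplices in $P_J$, so that evaluation $\varepsilon:W_0\to P_J$ is a weak equivalence.

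Identify each point of a standard simplex with a measure on its vertices. Then Lemma \ref{continuous} assigns to every small singular simplex in $P_J$ a singular simplex in $L$. By Lemma \ref{natural}(1) this assignment commutes with faces and degeneracies. It therefore defines a map
\[
\bar\rho:W_0\to L.
\]

The simplices $f$ for which $\varphi f$ is small are themselves small, by Lemma \ref{Y}(2). They form a subcomplex $W_1\subseteq W_0$, and the inclusion is a homotopy equivalence. Let $\Phi:W_0\to W_0$ be a homotopy inverse of this inclusion followed by the map $W_1\to W_0$ induced by $\varphi$. We may take $\Phi$ to be cellular. Using Lemma \ref{natural}(2), we have
\begin{equation}\label{equivariant}
\varepsilon\Phi\simeq\varphi\varepsilon\qquad\text{and}\qquad\bar\rho\,\Phi\simeq\tau\bar\rho .
\end{equation}

The next lemma is where the simple connectivity of $L$ enters the construction.

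\begin{lem}\label{labels}
Let $D$ be a finite connected simplicial complex and $S$ a nonempty subcomplex. A map $D\to L$ which equals $*$ on $N(S)$ is homotopic rel $S$ to a map which equals $*$ on $N(D)$.
\end{lem}

\begin{proof}
The set $N(D)$ is a union of cones, one for each vertex, and two of them meet at most in the midpoint of an edge. So the inclusion of the $1$-skeleton of $D$ in $N(D)$ is a homotopy equivalence, and likewise for $S$. Hence $N(D)/N(S)$ has the homotopy type of a graph. As $L$ is simply connected, the restriction of the map to $N(D)$ is homotopic rel $N(S)$ to the constant map. Since $N(D)\cap S=N(S)$, homotopy extension finishes the proof.
\end{proof}

\begin{lem}\label{kill}
\leavevmode
\begin{enumerate}
\item If $1\leq j<d$ and $\alpha:S^j\to W_0$ is a map such that $\bar\rho\alpha$ is nulhomotopic, then $\Phi\alpha$ is nulhomotopic.
\item If $1\leq j\leq d$, every map $S^j\to L$ is homotopic to $\bar\rho\alpha$ for some $\alpha:S^j\to W_0$.
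\end{enumerate}
\end{lem}

\begin{proof}
For (1), put $\sigma=\varepsilon\alpha$. Choose a triangulation $S$ of the sphere so fine that $h\sigma$ sends closed vertex stars to sets of diameter less than $\delta/4$. Once the vertices are ordered, $\sigma$ determines a map $S\to W_0$ whose composite with $\varepsilon$ is $\sigma$. That map is homotopic to $\alpha$, so we may assume that it is $\alpha$. Then $\bar\rho\alpha=*$ on $N(S)$, since a measure with an atom of mass at least $1/2$ is not spread.

Let $D$ be the cone on $S$. By hypothesis and Lemma \ref{labels}, the map $\tau\bar\rho\alpha$ extends to a label $\lambda:D\to L$. Extend $\sigma$ to a map $D\to Q$, and extend $\zeta h\sigma p$ from $S\times[0,1]$ to a map $Z\to B$. Applying Lemma \ref{box}(2) to the latter, with $\epsilon$ small enough, gives $h_c$. Let $r_c$ be affine on the simplices of the same subdivision, with value $0$ at the vertices in $S\times\{0\}$ and $2$ at all others. These data form a good cell with $\sigma(S)\subseteq P_J$.

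Consequently $P_J$ contains a copy $Z_i$ of the ball $Z$. Its boundary sphere lies in $\Base(P_J)$ and has last coordinate $\sigma$. A straight-line homotopy in the first and third coordinates deforms it within $\Base(P_J)$ to $\varphi\sigma$. So $\varphi\sigma$ is nulhomotopic, and by \eqref{equivariant} so is $\Phi\alpha$.

For (2), let $D$ be a triangulated $j$-sphere and let $S$ be one of its vertices. By Lemma \ref{labels} the given map is homotopic to a label $\lambda$. Let $\sigma$ be constant with value in $P_J$, and choose $h_c$ and $r_c$ as before. This is a good cell, so $Y_J\cap\{r=2\}$ contains a copy of $D$. A subdivision of $D$ into small simplices determines a map $\alpha:D\to W_0$. By Definition \ref{rho} we have $\bar\rho\alpha=\lambda\bar v$, where $\bar v$ is the simplicial map sending each vertex $a$ of the subdivision to $v(a)$. Since $v(a)$ is a vertex of the carrier of $a$, the map $\bar v$ is homotopic to the identity.
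\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $d=n+2$, and choose a basepoint and a complete metric on $K$. Form $L$ from copies $K_m$ of $K$, for $m\in\Z$, by joining the basepoint of each to a new point $*$ by an arc of length $1$. Distances between different copies or arcs are measured through $*$. Then $L$ is Polish and simply connected, and $H_j(L)=\bigoplus_{m\in\Z}H_j(K)$ for $j\geq1$. Let $\tau$ shift the copies. Let $\nabla:L\to K$ identify the copies and collapse the arcs, so that $\nabla\tau=\nabla$.

By \eqref{equivariant}, the maps $\tau^{-m}\bar\rho$ combine to a map from the mapping telescope of
\[
W_0\xrightarrow{\ \Phi\ }W_0\xrightarrow{\ \Phi\ }W_0\xrightarrow{\ \Phi\ }\cdots
\]
to $L$. Lemma \ref{kill} shows that $\Phi$ is trivial on $\pi_1$, so the telescope is simply connected. It also shows that the map from the telescope to $L$ is bijective on $\pi_j$ for $j<d$ and surjective on $\pi_d$. Hence
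\[
\varinjlim\,(H_j(W_0),\Phi_*)\cong H_j(L)\qquad(j<d),
\]
and this isomorphism carries $\Phi_*$ to $\tau_*$.

Passing to the direct limit does not change the kernel or cokernel of $1-\Phi_*$, because direct limits are exact and $\Phi_*$ acts as the identity on both. For $j\geq 1$, the map $1-\tau_*$ on $H_j(L)$ is injective, and $\nabla_*$ identifies its cokernel with $H_j(K)$. So for $1\leq j<d$ we have an exact sequence
\begin{equation}\label{exact}
0\to H_j(W_0)\xrightarrow{1-\Phi_*}H_j(W_0)\xrightarrow{(\nabla\bar\rho)_*}H_j(K)\to0 .
\end{equation}

Let $M_\Phi$ and $M_\varphi$ be the mapping tori of $\Phi$ and of $\varphi:P_J\to P_J$. By \eqref{equivariant}, the map $\varepsilon$ extends to a weak equivalence $M_\Phi\to M_\varphi$, and $\nabla\bar\rho$ extends to a map $M_\Phi\to K$. By \eqref{exact} and the homology sequence of a mapping torus, the latter map is an isomorphism on $H_j$ for $2\leq j<d$. Since $\Phi$ is trivial on $\pi_1$, van Kampen's theorem gives $\pi_1(M_\Phi)\cong\Z$.

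Form $W$ by attaching a disk to $M_\Phi$ along a generator of this group. Form $X$ by attaching a disk to $M_\varphi$ along the image loop. Then $W\to X$ is a weak equivalence. The space $X$ is a connected Hausdorff quotient of the disjoint union of $P_J\times[0,1]$ and a disk, so it is a Peano continuum.

The complex $W$ is simply connected, and $H_j(W)=H_j(M_\Phi)$ for $j\geq2$. As $K$ is simply connected, the map $M_\Phi\to K$ extends over $W$. The extension is an isomorphism on $H_j$ for $j\leq n+1$. By Whitehead's theorem it is an isomorphism on $\pi_j$ for $j\leq n$.
\end{proof}

\section{An obstruction in the non-simply connected setting}

Shelah's theorem shows that simple connectivity cannot be dropped from Theorem \ref{main}. It cannot even be weakened to finite presentability of the fundamental group.

\begin{obs}\label{obstruction}
Let $X$ be a Peano continuum with countable fundamental group $G$. Then the image of $H_j(X)\to H_j(G)$ is finitely generated for every $j$. Indeed, $X$ is semilocally simply connected by \cite{S}, so it has a universal cover. This cover is classified by a map $X\to K(G,1)$, whose image lies in a finite subcomplex.
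\end{obs}

\begin{exa}
Stallings \cite{St} constructed a finitely presented group $G$ for which $H_3(G)$ is not finitely generated. If $\pi_1(X)\cong G$ and $\pi_2(X)=0$, then $H_3(X)\to H_3(G)$ is onto. By Observation \ref{obstruction}, no Peano continuum has the $2$-type of $K(G,1)$.
\end{exa}

Our construction gives no control of the groups of $X$ in high dimensions. The bound $d$ is used in Lemma \ref{box}, where one scale $\delta$ has to serve for all cells. We do not know whether all dimensions can be prescribed at once.

\begin{que}
Is every simply connected Polish space weakly homotopy equivalent to a Peano continuum?
\end{que}

\end{document}
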